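\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=31mm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\GG}{\boldsymbol{\Gamma}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
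\newcommand{\Zac}{Z_{\mathrm{ac}}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Smoothing locally flat embeddings of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57N35, 57R10, 57R40, 57R67}
\keywords{Smoothing submanifolds, homology surgery, concordance}

\begin{abstract}
For every $m\geq3$, we show that a locally flat embedding of a smooth $m$-manifold in a smooth $(m+2)$-manifold can be moved to a smooth embedding by an arbitrarily small homotopy if and only if its normal invariant in $\G/\OO$ is trivial. Nothing is assumed about orientations, fundamental groups or the normal bundle. The case $m=3$, in which the invariant always vanishes, is a theorem of Daher and Powell. We give an application to concordance.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact smooth $m$-manifold and let $N$ be a smooth $(m+2)$-manifold. Both may have boundary, and neither need be orientable. Let $f\colon Y\to N$ be a locally flat embedding, with $f^{-1}(\partial N)=\partial Y$, that is smooth near $\partial Y$. Daher and Powell~\cite{DP} proved that when $m=3$ an arbitrarily small homotopy carries $f$ to a smooth embedding. We determine when this is possible for every $m\geq 3$.

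The embedding $f$ has a normal vector bundle~\cite{KS75}, whose total space we view as an open tubular neighbourhood of $f(Y)$. This space has one smooth structure as a bundle over $Y$, and another as an open subset of $N$. Their difference is a class
\[\kappa(f)\in[Y,\partial Y;\TOP/\OO].\]
We call its image $\eta(f)\in[Y,\partial Y;\G/\OO]$ the \emph{normal invariant} of $f$.

\begin{thmx}\label{thm:main}
For $m\geq3$ the following are equivalent.
\begin{enumerate}[(i)]
\item There are arbitrarily small homotopies rel.\ boundary from $f$ to smooth embeddings.
\item There is a homotopy rel.\ boundary, inside the tubular neighbourhood, from $f$ to a smooth embedding.
\item $\eta(f)=0$.
\end{enumerate}
\end{thmx}

The smooth structures on $Y$ and $N$ are fixed throughout. The class $\kappa(f)$ is the obstruction to smoothing $f$ by a small isotopy, so the theorem says that a small homotopy removes exactly the part of this obstruction that dies in $\G/\OO$. The statement is false for $m=2$. In that case $\kappa(f)=0$, since $\TOP/\OO$ is $2$-connected, but there are topologically slice knots that are not smoothly slice.

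We next give some consequences, then discuss earlier work, and then describe the proof.

\subsection{Low dimensions and concordance}

Let $\ks(f)\in H^3(Y,\partial Y;\Z/2)$ be the primary class of $\kappa(f)$. Call $f$ \emph{approximable} if it satisfies condition (i) of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:low}
For $3\leq m\leq7$, the embedding $f$ is approximable if and only if $\ks(f)$ lifts to $H^3(Y,\partial Y;\Z)$. In particular, $f$ is approximable if $H^4(Y,\partial Y;\Z)$ has no $2$-torsion.
\end{corollary}

For $m=3$ this gives a new proof of \cite[Theorem~A]{DP}. The range also includes $m=4$, the case asked about in \cite[Section~1.2]{DP}.

Two smooth embeddings $\Sigma\to X$ are \emph{topologically} (or \emph{smoothly}) \emph{concordant} if they are the ends of a proper locally flat (or smooth) embedding $\Sigma\times I\to X\times I$.

\begin{corollary}\label{cor:conc}
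Let $\Sigma$ be a closed smooth $n$-manifold, with $2\leq n\leq6$, such that $H_2(\Sigma;\Z)$ has no $2$-torsion. Then topologically concordant smooth embeddings of $\Sigma$ in a smooth $(n+2)$-manifold are smoothly concordant.
\end{corollary}

The hypothesis holds for all surfaces, as in \cite{DP}, and for all orientable $3$-manifolds. We can also say for which $Y$ the conclusion of Daher and Powell holds unconditionally.

\begin{corollary}\label{cor:sharp}
Fix $Y$ with $m\geq3$. Every $f\colon Y\to N$ as above, for every $N$, is approximable if and only if $[Y,\partial Y;\TOP/\OO]\to[Y,\partial Y;\G/\OO]$ is zero. For each $m\geq4$ this fails for $Y=\RP^4\times S^{m-4}$.
\end{corollary}

\subsection{Comparison with earlier work}

For $m\geq5$, Schultz~\cite{Schultz} showed that $f$ is isotopic to an embedding that is smooth for \emph{some} smooth structure on $Y$. Scharlemann~\cite{Scharlemann} studied the corresponding problem for $m=3$, where one has to replace $Y$ by a homology equivalent manifold. For a fixed smooth structure, the model for Theorem~\ref{thm:main} is Kervaire's theorem~\cite{Kervaire} that a homotopy $m$-sphere embeds smoothly in $S^{m+2}$ if and only if it bounds a parallelisable manifold. For $m\geq5$ these spheres form the kernel of $\pi_m(\TOP/\OO)\to\pi_m(\G/\OO)$.

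Our method is the homology surgery of Cappell and Shaneson~\cite{CS74}; see also Matsumoto~\cite{Matsumoto}. The closest precedent is the splitting theorem of Cappell and Shaneson~\cite{CS73b,CS76}, which realises Euler classes and normal invariants by oriented PL regular neighbourhoods of codimension two. For orientable normal bundles, Proposition~\ref{prop:algebra} below should be regarded as an $L$-theoretic version of their theorem, and the use of a knot of order two with Arf invariant one comes from that circle of ideas. We give an independent proof, which also covers nonorientable normal bundles. The Witt group calculation in it is of the kind developed by Stoltzfus~\cite{Stoltzfus}, and Lemma~\ref{lem:family} is an algebraic form of Zeeman's theorem that $1$-twist spun knots are trivial~\cite{Zeeman}.

Theorem~\ref{thm:main} makes no assertion about homotopies that leave the tubular neighbourhood, or about embeddings that are not locally flat.

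\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Daher and Powell alter $f$ by tying in Lashof's nonsmoothable knot~\cite{Lashof} at finitely many points. We alter it by a compatible family of knotted discs, one over each simplex of a fine triangulation of $Y$.

\medskip\noindent\textbf{Step 1:} \emph{The condition $\eta(f)=0$ is necessary. When it holds, $\kappa(f)$ comes from a map $x\colon Y\to\Omega(\G/\TOP)$ that is trivial on the $2$-skeleton.}

\medskip
The map $x$ gives a normal map to $Y\times I$. Pulling back the normal circle bundle $S$ of $f$, we get a normal map to $S\times I$. We want to turn it into the exterior of a family of knots, and so we need a homology equivalence over every simplex.

\medskip\noindent\textbf{Step 2:} \emph{The obstruction to obtaining such a homology equivalence vanishes.}

\medskip
This is the main step. The obstruction lies in a cohomology group of $Y$ twisted by $S$. We show that quadratic $L$-theory splits off the $L$-theory of Alexander modules, compatibly with the twisting. The splitting is built from the Alexander module of the figure-eight knot and the $D_4$ root lattice.

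\medskip\noindent\textbf{Step 3:} \emph{The resulting family of knots changes $\kappa(f)$ by the image of $x$, up to a term of higher skeletal filtration.}

\medskip
After finitely many repetitions $\kappa$ vanishes, and a small isotopy finishes the proof.

\subsection*{Organisation}
Steps 1, 2 and 3 occupy Sections~\ref{sec:smoothing}, \ref{sec:algebra} and~\ref{sec:geometry} respectively. Section~\ref{sec:proofs} deduces the theorem and its corollaries.

\section{Smoothing theory}\label{sec:smoothing}

From now on $m\geq3$. A homotopy rel.\ boundary is one that is stationary near $\partial Y$. We write $[Y,Y';X]$ for the set of homotopy classes of maps $(Y,Y')\to(X,*)$. Whitney sum gives an exact sequence of abelian groups
\begin{equation}\label{eq:exact}
[Y,\partial Y;\Omega(\G/\OO)]\to[Y,\partial Y;\Omega(\G/\TOP)]\xrightarrow{\ \delta\ }[Y,\partial Y;\TOP/\OO]\to[Y,\partial Y;\G/\OO].
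\end{equation}
The map $\delta$ is induced by $\Omega(\G/\TOP)\to\Omega\mathrm{B}\TOP\simeq\TOP\to\TOP/\OO$. For the homotopy theory of these spaces, see \cite{KS77,MM}.

\subsection{The difference class}

Choose a closed collar $Y_\partial$ of $\partial Y$ near which $f$ is smooth. By \cite{KS75} (see \cite[Section~3]{DP} for the relative form), there are a smooth rank two vector bundle $p\colon E\to Y$, with zero section $z$, and an open embedding $F\colon E\to N$ with $Fz=f$ that is a smooth embedding over $Y_\partial$.

For any open embedding $F$ that is a smooth embedding over $Y_\partial$, the topological derivative of $F$ trivialises the stable vector bundle $F^*TN-TE$ as a topological bundle. The trivialisation is linear over $Y_\partial$. Restriction to the zero section therefore gives
\[\kappa(F)\in[Y,Y_\partial;\TOP/\OO]=[Y,\partial Y;\TOP/\OO].\]
This is the difference class of the two smooth structures on $E$. We fix $F$ with $Fz=f$ and put $\kappa(f):=\kappa(F)$.

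The classification of smooth structures and the theorem that concordance implies isotopy \cite[Essay~IV, Theorem~4.1 and Essay~I, Theorem~4.1]{KS77} give the following. They apply because $\dim E\geq5$ and the two structures agree near $\partial E$.

\begin{theorem}[Kirby--Siebenmann]\label{thm:KS}
If $\kappa(F)=0$, then there is an arbitrarily small isotopy of $E$, fixed near $\partial E$, from the identity to a homeomorphism $\varphi$ such that $F\varphi$ is a smooth embedding.
\end{theorem}

Fix a smooth triangulation of $Y$ with $Y_\partial$ as a subcomplex, and let $Y_j$ be the union of $Y_\partial$ and the $j$-skeleton. Give $E$ a metric, with unit disc bundle $D$ and unit circle bundle $S$. For a simplex $\sigma$, write $E_\sigma$, $D_\sigma$ and $S_\sigma$ for the restrictions to $\sigma$.

A \emph{block embedding} is an open embedding $\Phi\colon E\to E$ such that $\Phi(E_\sigma)\subseteq E_\sigma$ for every $\sigma$, and such that over $Y_\partial$ the map $\Phi$ is a smooth embedding fixing the zero section. Each $E_\sigma$ is contractible, so $\Phi$ is homotopic to the identity through maps preserving every $E_\sigma$. The chain rule then gives
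\begin{equation}\label{eq:chain}
\kappa(F\Phi)=\kappa(F)+\kappa(\Phi).
\end{equation}

\subsection{The normal invariant is an obstruction}

\begin{proposition}\label{prop:necessary}
If $f$ is homotopic rel.\ boundary inside $F(E)$ to a smooth embedding $g$, then $\eta(f)=0$.
\end{proposition}

\begin{proof}
Identify $E$ with $F(E)$, and write $E_N$ for $E$ with the smooth structure of $N$. The image of the difference class in $\G/\OO$ is the normal invariant of the homeomorphism $E_N\to E$. Its restriction to the zero section is found by transversality, as follows. Let $s$ be a section of $p^*E$ over $E_N$ that is tautological near $\partial E$ and outside a compact set, and is smooth and transverse along its zero set $M$. Then $v\mapsto(p(v),s(v))$ is properly homotopic to the identity of $E$, and so $\eta(f)$ is represented by the degree one normal map $p|\colon M\to Y$.

It suffices to find such an $s$ with $M=g(Y)$. Indeed, $pg$ is homotopic rel.\ boundary to the identity, and a normal map homotopic to a diffeomorphism has trivial normal invariant.

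Let $\ell:=p^*\det E$, and let $w$ be its orientation character. The homotopy from $g$ to $z$ identifies the determinant of the normal bundle $\nu_g$ with $g^*\ell$. Choose a smooth tubular neighbourhood $U$ of $g(Y)$ that agrees near $\partial E$ with a disc subbundle of $E$, and pull $\nu_g$ back to $U$. Away from $g(Y)$, the tautological section splits this bundle as $\R\oplus\ell$. It therefore extends to a plane bundle $\xi$ over $E$, with determinant $\ell$ and with a section vanishing transversely along $g(Y)$ and nowhere else.

Let $Q\subseteq E$ consist of the complement of a large open disc bundle and the part of $E$ over a small collar of $\partial Y$. Over $Q$ there is an isomorphism $\xi\cong p^*E$ that preserves determinants and, after a positive rescaling, matches the two sections. As $\mathrm{SO}(2)$ is a $K(\Z,1)$, the only obstruction to extending it over $E$ is the difference of the Euler classes, which lies in $H^2(E,Q;\Z^w)$. This is Poincar\'e dual to the class of the cycle $g(Y)-z(Y)$ in $H_m(E;\Z^{w_1(Y)})$. It vanishes because $g\simeq z$ rel.\ boundary. Transporting the section of $\xi$ to $p^*E$ gives $s$.
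\end{proof}

\subsection{Clearing the 2-skeleton}

\begin{lemma}\label{lem:skeleton}
Every element of the image of $\delta$ has the form $\delta(x)$ with $x$ trivial on $Y_2$.
\end{lemma}

\begin{proof}
The groups $\pi_i\Omega(\G/\TOP)$ are $0$, $\Z/2$, $0$ for $i=0,1,2$. So a class $x$ has an additive primary invariant in $H^1(Y,\partial Y;\Z/2)$, which vanishes exactly when $x$ is trivial on $Y_2$. By \eqref{eq:exact}, it suffices to realise every primary invariant by a map to $\Omega(\G/\OO)$. Hence it suffices to find a map $\RP^\infty\to\Omega(\G/\OO)$ that is nontrivial on $\pi_1$ after passing to $\Omega(\G/\TOP)$.

The composite $\RP^\infty\to\mathrm{SO}\to\mathrm{SG}\simeq Q_0S^0$ defines a stable map $\RP^\infty\to S^0$ that is the Hopf map on the bottom cell. Composing it with the Hopf map gives $\Sigma\RP^\infty\to Q_0S^0\simeq\mathrm{SG}$, whose restriction to $S^2$ generates $\pi_2(\G)$. Now compose with $\mathrm{SG}\to\G/\OO$ and take the adjoint. This is the required map, because $\pi_2(\G)\to\pi_2(\G/\TOP)$ is an isomorphism.
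\end{proof}

\section{Splitting the $L$-theory of the normal circle bundle}\label{sec:algebra}

This section carries out Step 2. Its goal is Proposition~\ref{prop:algebra}, which we state once the notation is in place.

\subsection{Recap of $L$-theory with supports}

Let $A:=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$. A \emph{support} is a union of closed subsets of $\Spec A$ that is preserved by the involution. For supports $Z'\subseteq Z$, consider the finite free quadratic $A$-complexes that have homology supported in $Z$ and are \emph{Poincar\'e modulo $Z'$}, meaning that the cone of the duality map has homology supported in $Z'$. They form an algebraic bordism category \cite[\S3]{Ran92}. Denote its $4$-periodic $L$-spectrum by $\LL(Z,Z')$ and its $L$-groups by $L_n(Z,Z')$. We omit $Z'$ when it is empty, and write $\LL(A)$ for $\LL(\Spec A)$. There is a fibration sequence \cite[\S\S3, 13]{Ran92}
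\[\LL(Z')\to\LL(Z)\to\LL(Z,Z').\]

Let $\Zac$ be the union of the closed sets disjoint from $V(t-1)$. A complex $C$ is supported in $\Zac$ if and only if $C\otimes_A\Z$ is acyclic. Put
\[\GG:=\LL(\Spec A,\Zac).\]
Its homotopy groups are the homology surgery groups $\Gamma_n:=\Gamma_n(A\to\Z)$ \cite[\S\S2.4, 7.7]{Ran81}.

If $C$ is supported in $\Zac$, then $1-t$ acts invertibly on its homology. The element $e=(1-t)^{-1}$ satisfies $e+\bar e=1$, so the Tate hypercohomology of $\Z/2$ with coefficients in $C\otimes_AC$ vanishes. Thus for $Z\subseteq\Zac$, symmetrisation is an equivalence from $\LL(Z,Z')$ to its symmetric analogue. We use symmetric structures in this case.

We now twist these spectra by $S$. For a simplex $\sigma$, replace $A$ by the integral groupoid ring $A_\sigma$ of the fundamental groupoid of $S_\sigma\simeq S^1$. Take all quadratic and symmetric structures with coefficients in the rank one local system $\Z^w$ of orientations of the fibre. Choosing a base point and an orientation of the fibre identifies $A_\sigma$-modules with $A$-modules. Supports are invariant under $t\mapsto t^{-1}$, so they are independent of the choice. We obtain a functor from the poset of simplices to spectra that takes every inclusion to an equivalence. In other words, $\LL(Z,Z')$ becomes a local system of spectra on $Y$. The augmentations give a map of local systems $\LL(A)\to\LL(\Z)$, where the target is the quadratic $L$-spectrum of $\Z$, twisted by $\Z^w$.

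For a local system $\mathbb{E}$ and subcomplexes $K'\subseteq K\subseteq Y$, let $H^{-n}(K,K';\mathbb{E})$ be $\pi_n$ of the spectrum of sections over $K$ trivialised over $K'$. These groups have the usual long exact sequences. We use three standard facts, for which see \cite[\S13 and Appendix~B]{Ran92} and \cite{LM}.

\begin{enumerate}[(a)]
\item The group $H^{-n}(Y_j,Y_{j-1};\mathbb{E})$ is the sum of one copy of $\pi_{n+j}\mathbb{E}$ for each $j$-simplex not in $Y_\partial$.
\item An \emph{ad of degree $n$} is a compatible family of complexes $C_\sigma$ over the $A_\sigma$, of formal dimension $\dim\sigma+n$, in which the boundary of $C_\sigma$ is assembled from the proper faces of $\sigma$. The $L$-spectra are built from such ads over simplices. So an ad over $Y$ that is supported in $Z$ and Poincar\'e modulo $Z'$ is a section of $\LL(Z,Z')$. If it is supported in $Z'$ over $K$, then it defines a class in $H^{-n}(Y,K;\LL(Z,Z'))$. A cobordism of ads is a homotopy of sections.
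\item Tensor product defines a pairing $\LL^s(\Z)\wedge\LL(Z,Z')\to\LL(Z,Z')$, natural in $\sigma$. Here $\LL^s(\Z)$ is the untwisted $4$-periodic symmetric $L$-spectrum.
\end{enumerate}

\begin{proposition}\label{prop:algebra}
Let $K\subseteq Y$ be a subcomplex. If a class in $H^n(Y,K;\LL(A))$ has zero image in $H^n(Y,K;\LL(\Z))$, then it has zero image in $H^n(Y,K;\GG)$.
\end{proposition}

\subsection{The figure-eight polynomial}

By a \emph{lattice} we mean a finitely generated free abelian group $\Lambda$ with a nondegenerate $(-1)^k$-symmetric form $b$ and an isometry $\theta$. Its mapping torus
\[\Lambda\otimes A\xrightarrow{\ t-\theta\ }\Lambda\otimes A\]
is a $(2k+1)$-dimensional symmetric complex, whose class we denote by $[\Lambda]$. Its homology is $\Lambda$, with $t$ acting by $\theta$. It is Poincar\'e modulo the support of $\Lambda^*/\Lambda$, and its boundary is the discriminant linking form on $\Lambda^*/\Lambda$.

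Put
\[Z_1:=V(t^2-3t+1),\qquad Z_2:=V(t^2-t+1),\qquad Z_{12}:=Z_1\cup Z_2.\]
Both polynomials take a value $\pm1$ at $t=1$, so $Z_{12}\subseteq\Zac$. Both $Z_1$ and $Z_2$ contain the closed point $\mm=(2,t^2+t+1)$, whose residue field is $\F_4$.

The ring $\mathcal{O}:=A/(t^2-3t+1)$ is the ring of integers $\Z[\phi]$ of $\Q(\sqrt5)$. Here $\phi=(1+\sqrt5)/2$ and $t=\phi^2$, and the involution is Galois conjugation. Let $\Lambda_2$ be the unimodular skew-symmetric lattice $\mathcal{O}$, with $b(u,v)=\Tr(u\bar v/\sqrt5)$ and with $\theta$ multiplication by $t$.

\begin{lemma}\label{lem:eight}
The group $L_n(Z_1)$ is $\Z/2$ for $n\equiv0,3\pmod4$, and is zero for $n\equiv1,2\pmod4$. For $n\equiv3$ it is generated by $[\Lambda_2]$. For $n\equiv0$ it is generated by any nonsingular $t$-invariant symmetric linking form on $A/\mm$.
\end{lemma}

\begin{proof}
Let $P$ be the set of closed points of $Z_1$. The ring $A$ is regular. So the complexes supported in $P$ carry a $t$-structure whose heart consists of the finite modules supported in $P$. The complexes supported in $Z_1$, modulo those supported in $P$, carry a $t$-structure whose heart consists of the finite length modules over the local ring at the generic point of $Z_1$. Duality preserves these hearts, up to shifts by $2$ and $1$ respectively.

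In this situation the symmetric $L$-groups are alternately zero and the Witt groups of the heart \cite[\S1.3]{CDH}. By d\'evissage, the Witt group of a finite length category is the sum of the Witt groups of its self-dual simple objects~\cite{QSS}. Hence the exact sequence of $(Z_1,P)$ becomes
\[0\to L_{2k+1}(Z_1)\to W_k\xrightarrow{\ \partial\ }W'_k\to L_{2k}(Z_1)\to0.\]
Here $W_k$ is the Witt group of $(-1)^k$-symmetric rational forms with an isometry satisfying $t^2-3t+1=0$. The group $W'_k$ is the Witt group of $(-1)^k$-symmetric $t$-invariant linking forms on finite $\mathcal{O}$-modules, and $\partial$ takes the discriminant form of an invariant lattice.

We first compute $W_k$. It is identified with the Witt group of hermitian forms $h$ over $\Q(\sqrt5)$ by taking $b=\Tr h$ for $k$ even, and $b=\Tr(h/\sqrt5)$ for $k$ odd. The field is real, so by Landherr's theorem~\cite{Landherr} such forms are classified by their rank and their determinant modulo norms. Now $-1=\phi\bar\phi$ is a norm. As $\mathcal{O}$ is a principal ideal domain, $5$ and all split primes are norms too. Every norm has even valuation at each inert prime. Thus the rank and the valuations of the determinant give an isomorphism
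\[W_k\cong\Z/2\oplus\bigoplus_{q\text{ inert}}\Z/2.\]
This group is generated by the forms $\langle a\rangle$, where $a$ is a possibly empty product of distinct inert primes.

Next we compute $W'_k$. Split primes are not self-dual, and contribute nothing. An inert prime $q$ contributes the Witt group $\Z/2$ of hermitian forms over $\F_{q^2}$, detected by rank. The prime $\sqrt5$ contributes $W(\F_5)$, of order four, if $k$ is even. It contributes nothing if $k$ is odd.

Suppose that $k$ is odd. The lattice $\mathcal{O}$ in $\langle a\rangle$ has discriminant module $\mathcal{O}/a$. So $\partial$ is the projection onto the inert summands. It is surjective, and its kernel is generated by $\langle1\rangle$, which is the class of $\Lambda_2$.

Suppose that $k$ is even. The discriminant module is now $\mathcal{O}/a\sqrt5$. Since $\Tr(-a/5)=-2a/5$, its $5$-primary part is the rank one form $\langle-2a\rangle$ over $\F_5$. Therefore the rank at $5$ and the inert components of $\partial$ together give an isomorphism from $W_k$. It follows that $\partial$ is injective, with cokernel of order two.

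Finally, $2$ is inert and $\mathcal{O}/2=A/\mm$. The only possible preimage of the generator at $2$ is $\langle1,2\rangle$. Its component at $5$ is $\langle-2,-4\rangle=\langle3,1\rangle$, which is anisotropic over $\F_5$. So the generator at $2$ is nonzero in the cokernel.
\end{proof}

The lattice $\Lambda_2$ will account for the Arf invariant. The next construction accounts for the signature, and at the same time cancels the unwanted group $L_{4k}(Z_1)$.

\subsection{A family of $D_4$ lattices}

Let $\Lambda_4$ be the Hurwitz quaternions, with $b(u,v)=2\operatorname{Re}(u\bar v)$. This is the $D_4$ root lattice, so it is positive definite and $\Lambda_4^*/\Lambda_4\cong(\Z/2)^2$. Let $\theta$ be left multiplication by $\zeta:=(1+\mathbf{i}+\mathbf{j}+\mathbf{k})/2$. Then $\theta^2-\theta+1=0$. In particular, $1-\theta$ is invertible and $\Lambda_4^*/\Lambda_4\cong A/\mm$.

Let $c$ be conjugation by $\mathbf{i}-\mathbf{j}$. It sends $\mathbf{i},\mathbf{j},\mathbf{k}$ to $-\mathbf{j},-\mathbf{i},-\mathbf{k}$, and hence sends $\zeta$ to $\zeta^{-1}$. So $c$ is an isometry of $\Lambda_4$ with
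\begin{equation}\label{eq:dihedral}
c^2=1,\qquad c\theta c=\theta^{-1}.
\end{equation}

\begin{lemma}\label{lem:family}
There is a class $d\in H^{-1}(Y;\LL(Z_{12},Z_1))$ whose restriction to each vertex is $[\Lambda_4]$.
\end{lemma}

\begin{proof}
Choose a smooth section $s$ of $E$ whose restriction to each simplex is transverse to zero. Take $\varepsilon>0$ so small that $\{|s|\leq\varepsilon\}$ meets each simplex in a tubular neighbourhood of the zero set. Put $Y^\circ:=\{|s|\geq\varepsilon\}$ and $Y^\bullet:=\{|s|=\varepsilon\}$. All vertices lie in $Y^\circ$.

Over $Y^\circ$, the section $s$ reduces the structure group of $S$ to the group generated by complex conjugation on $S^1$. By \eqref{eq:dihedral}, the local system on $S^1$ with fibre $\Lambda_4$ and monodromy $\theta$ is equivariant for this group. We obtain a local system $\mathcal{H}$ of symmetric forms on the total space $S|_{Y^\circ}$. For a simplex $\sigma$, let
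\[C_\sigma:=C_*\bigl(S|_{\sigma\cap Y^\circ},\,S|_{\sigma\cap Y^\bullet};\,\mathcal{H}\otimes A_\sigma\bigr).\]
The form $b$ and the fundamental classes, which have coefficients in $\Z^w$, make these complexes into a symmetric ad of degree one.

We claim that $S|_{\sigma\cap Y^\bullet}$ is acyclic with these coefficients. Trivialise $E_\sigma$ as $\sigma\times\C$. The coefficient system $A_\sigma$ is pulled back from $S^1$ by $(y,u)\mapsto u$, whereas $\mathcal{H}$ is pulled back by $(y,u)\mapsto u\,\overline{s(y)}/|s(y)|$. We have
\[S|_{\sigma\cap Y^\bullet}\cong(\sigma\cap s^{-1}(0))\times S^1\times S^1,\]
where the first circle is a meridian of the zero set and the second is the fibre. The monodromy of $\mathcal{H}\otimes A_\sigma$ around the meridian is $\theta^{\pm1}\otimes1$. Since $1-\theta$ is invertible, the meridian has no homology with these coefficients. The claim follows from the Serre spectral sequence.

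Thus $C_\sigma$ is equivalent to the absolute chain complex of $S|_{\sigma\cap Y^\circ}$. The homology of a fibre circle is $\Lambda_4$, with $t$ acting by $\theta^{\pm1}$. The Serre spectral sequence now shows that $C_\sigma$ is supported in $Z_2$.

By the claim and Poincar\'e--Lefschetz duality, the cone of the duality map is, up to a shift, a chain complex with coefficients in $(\mathcal{H}^*/\mathcal{H})\otimes A_\sigma$. The same spectral sequence shows that it is supported at $\mm\in Z_1$. So the ad is Poincar\'e modulo $Z_1$, and defines the class $d$. Over a vertex it is the mapping torus of $\Lambda_4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
Let $\widetilde\LL$ be the homotopy fibre of $\LL(A)\to\LL(\Z)$. By Shaneson's splitting~\cite{Shaneson},
\[\pi_n\widetilde\LL=\ker\bigl(L_n(A)\to L_n(\Z)\bigr)\cong L_{n-1}(\Z).\]
This isomorphism takes the mapping torus of an automorphism of a nonsingular quadratic form to the class of that form; see also \cite{Ran98}. So $\pi_n\widetilde\LL$ is zero for $n$ even. It is $\Z$ for $n\equiv1\pmod4$, detected by one eighth of the signature. It is $\Z/2$ for $n\equiv3\pmod 4$, detected by the Arf invariant.

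The spectrum $\LL(\R)$ has homotopy groups $\Z$ in degrees divisible by four, and zero otherwise. By \cite[Theorem~A]{HLN}, there is a map $\LL(\R)\to\LL^s(\Z)$ that is an isomorphism on each $\pi_{4k}$. Combining it with multiplication by $d$, we obtain a map from the constant local system $\Sigma\LL(\R)$ to $\LL(Z_{12},Z_1)$. Define a local system $\MM$ as the homotopy pullback of
\[\LL(Z_{12})\longrightarrow\LL(Z_{12},Z_1)\longleftarrow\Sigma\LL(\R).\]
Complexes supported in $Z_{12}$ become acyclic over $\Z$. Hence $\LL(Z_{12})\to\LL(A)$ lifts naturally to $\widetilde\LL$, and we have maps of local systems
\[\MM\to\LL(Z_{12})\to\widetilde\LL.\]
We claim that the composite is an equivalence. It is enough to check this on homotopy groups over a vertex.

There is a fibration sequence $\LL(Z_1)\to\MM\to\Sigma\LL(\R)$. Its boundary map takes a generator of $\pi_{4k+1}\Sigma\LL(\R)$ to the discriminant form of $\Lambda_4$, which generates $L_{4k}(Z_1)$ by Lemma~\ref{lem:eight}. The same lemma then gives
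\[\pi_{2k}\MM=0,\qquad\pi_{4k+1}\MM=2\Z\subseteq\pi_{4k+1}\Sigma\LL(\R),\qquad\pi_{4k+3}\MM=L_{4k+3}(Z_1)=\Z/2.\]

A generator of $\pi_{4k+1}\MM$ maps to an element of $L_{4k+1}(Z_{12})$ that lifts $2[\Lambda_4]\in L_{4k+1}(Z_{12},Z_1)$. There is only one such lift, because $L_{4k+1}(Z_1)=0$. To exhibit it, put
\[\Lambda_8:=\{(u,v)\in\Lambda_4^*\oplus\Lambda_4^*\mid u-v\in\Lambda_4\}.\]
The form on $\Lambda_8$ is integral, since $2\Lambda_4^*\subseteq\Lambda_4$. It is unimodular, since $\Lambda_8$ contains $\Lambda_4\oplus\Lambda_4$, of determinant $16$, with index four. The lattice is $\theta$-invariant, and it agrees with $\Lambda_4\oplus\Lambda_4$ away from $\mm$. So the lift is $[\Lambda_8]$. As $\Lambda_8$ has signature eight, it maps to a generator of $\pi_{4k+1}\widetilde\LL$.

The group $\pi_{4k+3}\MM$ is generated by $[\Lambda_2]$. The associated quadratic refinement on $\Lambda_2/2\Lambda_2=\F_4$ is $u\mapsto b((1-\theta)^{-1}u,u)\bmod2$. It is invariant under $\theta$, which permutes the three nonzero elements cyclically. It is not identically zero, because $b$ is nonsingular. Hence it takes the value one on all three, and has Arf invariant one. This proves the claim.

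A class in $H^n(Y,K;\LL(A))$ with zero image in $H^n(Y,K;\LL(\Z))$ comes from $H^n(Y,K;\widetilde\LL)$. By the claim, it comes from $H^n(Y,K;\LL(Z_{12}))$. Since $Z_{12}\subseteq\Zac$, its image in $H^n(Y,K;\GG)$ is zero.
\end{proof}

\section{Knotting over a triangulation}\label{sec:geometry}

The aim of this section is the following result, which is Step 3.

\begin{proposition}\label{prop:geometry}
Let $3\leq j\leq m$ and let $x\in[Y,Y_{j-1};\Omega(\G/\TOP)]$. There is a block embedding $\Phi\colon E\to E$ such that $\kappa(\Phi)=\delta(x+x')$ for some class $x'$ that is trivial on $Y_j$.
\end{proposition}

All manifolds and normal maps in this section are topological, and homology equivalences are taken over $\Z$. We use the main results of homology surgery \cite[\S\S1--2]{CS74} in the following form. They hold in the topological category by \cite{KS77} and \cite[Chapter~9]{FQ}; compare \cite{CS73a}.

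\begin{theorem}[Cappell--Shaneson]\label{thm:CS}
Let $n\geq5$, and let $h\colon X\to S^1\times D^{n-1}$ be a degree one normal map that is a homology equivalence on the boundary. Call $h$ \emph{good} if it is a homology equivalence and induces an isomorphism on $\pi_1$.
\begin{enumerate}[(i)]
\item The obstruction of $h$ in $\Gamma_n$ vanishes if and only if $h$ is normally bordant rel.\ boundary to a good map.
\item If $h$ is good, then every element of $\Gamma_{n+1}$ is the obstruction of a normal bordism rel.\ boundary from $h$ to another good map.
\end{enumerate}
\end{theorem}

A \emph{block normal map} $h\colon X\to S\times I$ is a compatible family of degree one normal maps $h_\sigma\colon X_\sigma\to S_\sigma\times I$, one for each simplex, that are homeomorphisms over $S\times\partial I$. The $X_\sigma$ are required to form a manifold ad, and their union $X$ is then a manifold~\cite{LM}.

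A normal bordism of one $h_\sigma$ rel.\ boundary extends to a normal bordism of block normal maps. To see this, attach its product with a disc normal to $\sigma$ to the cylinder $X\times I$. Only the blocks over simplices containing $\sigma$ are changed.

The quadratic kernels of the $h_\sigma$ form an ad of degree two. If $h_\sigma$ is a homology equivalence for every $\sigma$ in $Y_i$, then this ad defines a class
\[\gamma_i(h)\in H^{-2}(Y,Y_i;\GG).\]

Regard $x$ as a map $Y\times I\to\G/\TOP$ that is constant on $Y\times\partial I\cup Y_{j-1}\times I$.

\begin{lemma}\label{lem:exterior}
There is a block normal map $h\colon X\to S\times I$ such that every $h_\sigma$ is good, $h$ is the identity over $S\times\partial I\cup S|_{Y_{j-1}}\times I$, and the normal invariant of $h$ relative to this subset is $p^*x$.
\end{lemma}

\begin{proof}
Apply topological transversality \cite[Chapter~9]{FQ} one simplex at a time. This represents $x$ by a normal map $W\to Y\times I$ that is the identity over $Y\times\partial I\cup Y_{j-1}\times I$ and restricts to normal maps $W_\sigma\to\sigma\times I$. Pulling back the circle bundle gives a block normal map $h\colon X\to S\times I$ with normal invariant $p^*x$.

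The kernels of $h$ define a class in $H^{-2}(Y,Y_{j-1};\LL(A))$. Pulling back $D$ instead of $S$ gives normal maps to the $D_\sigma\times I$. Their kernels over $\Z$ form a null-cobordism, relative to $Y_{j-1}$, of the kernels of the $h_\sigma$ over $\Z$. So the class has zero image in $H^{-2}(Y,Y_{j-1};\LL(\Z))$. Proposition~\ref{prop:algebra} implies that $\gamma_{j-1}(h)=0$.

We now improve $h$ by normal bordisms. Suppose, for some $i\geq j$, that $h_\sigma$ is good for all $\sigma$ in $Y_{i-1}$ and that $\gamma_{i-1}(h)=0$. Let $\sigma$ be an $i$-simplex not in $Y_\partial$. By the Mayer--Vietoris sequence, $h_\sigma$ is a homology equivalence on the boundary. Its obstruction in $\Gamma_{i+2}$ is a component of the restriction of $\gamma_{i-1}(h)$ to $(Y_i,Y_{i-1})$, and so is zero. As $i+2\geq5$, Theorem~\ref{thm:CS}(i) makes all these $h_\sigma$ good.

Now $\gamma_i(h)$ is defined. Our bordism was constant over $Y_{i-1}$, so $\gamma_i(h)$ still maps to zero in $H^{-2}(Y,Y_{i-1};\GG)$. By exactness it is the coboundary of an element
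\[(a_\sigma)\in H^{-3}(Y_i,Y_{i-1};\GG)=\bigoplus_\sigma\Gamma_{i+3}.\]
Suppose we change each $h_\sigma$ to another good map by a normal bordism rel.\ boundary with obstruction $b_\sigma$. The kernels of the extended bordism define a class on $Y\times I$ relative to $Y_i\times\partial I\cup Y_{i-1}\times I$. This class shows that $\gamma_i(h)$ changes by the coboundary of $\pm(b_\sigma)$. By Theorem~\ref{thm:CS}(ii), we may choose the $b_\sigma$ so that $\gamma_i(h)$ becomes zero.

This completes the inductive step, and the case $i=m$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
Write $D=\frac12D\cup(S\times I)$, where $S\times\{1\}$ is the unit circle bundle. Take $h\colon X\to S\times I$ from Lemma~\ref{lem:exterior}. Put $D':=\frac12D\cup X$, and extend $h$ by the identity to $h\colon D'\to D$. This map is the identity over $Q:=S\cup D|_{Y_{j-1}}$.

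We first deform $h$ to a homeomorphism. Let $\sigma$ be a simplex not in $Y_{j-1}$. The block $D'_\sigma=\frac12D_\sigma\cup X_\sigma$ is acyclic. It is also simply connected, because $\pi_1(X_\sigma)$ is generated by the fibre circle. Suppose inductively that we have homeomorphisms over the proper faces of $\sigma$. Together with the identity of $S_\sigma$, they give a homeomorphism $\partial D'_\sigma\to\partial D_\sigma$. Thus $D'_\sigma$ is a contractible manifold of dimension at least five whose boundary is a sphere. By the generalised Poincar\'e conjecture it is a ball, and the homeomorphism extends over it by coning.

We obtain a homeomorphism $h'\colon D'\to D$ that preserves blocks and agrees with $h$ over $Q$. The blocks $D_\sigma$ are contractible, so $h$ is homotopic to $h'$ relative to $Q$ through maps that preserve blocks. Let $\iota$ be a radial diffeomorphism from $E$ to the open disc bundle of radius $\frac12$, viewed as a subset of $D'$. Then
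\[\Phi:=h'\iota\colon E\to E\]
is a block embedding.

It remains to compute $\kappa(\Phi)$. Let $r\colon D\to I$ be zero on $\frac12D$ and the projection on $S\times I$. The normal invariant of $h$, relative to $Q\cup\frac12D$, is
\[\bar x\colon D\to\G/\TOP,\qquad\bar x(v)=x(p(v),r(v)).\]
The homotopy from $h$ to $h'$ is a normal bordism to a homeomorphism. It therefore gives a null-homotopy of $\bar x$ relative to $Q$. Since $\bar x$ is constant on the zero section, this null-homotopy restricts there to a class
\[y\in[Y,Y_{j-1};\Omega(\G/\TOP)].\]

Consider the image of $y$ in $[Y,Y_{j-1};\Omega\mathrm{B}\TOP]=[Y,Y_{j-1};\TOP]$. It compares two trivialisations, along the zero section, of the stable bundle underlying $\bar x$. One comes from the identity map of $\frac12D$, and the other comes from the homeomorphism $h'$. Their difference is the topological derivative of $h'$ along $z$, regarded as a stable automorphism of $TE|_Y$ by means of the homotopy $h'z\simeq z$. This homotopy identifies $(h'z)^*TE$ with $z^*TE$ as vector bundles. So the image of the automorphism in $\TOP/\OO$ is, by definition, $\kappa(\Phi)$. We conclude that
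\[\kappa(\Phi)=\pm\delta(y),\]
with a sign depending only on conventions.

A second null-homotopy of $\bar x$ relative to $Q$ is obtained by moving $r$ linearly to the constant function $1$. Its restriction to the zero section is $x$. The two null-homotopies differ by an element $u\in[D,Q;\Omega(\G/\TOP)]$, and hence $y=x+z^*u$. The pair $(D,Q)$ has one cell of dimension $\dim\sigma+2\geq j+2$ for each simplex $\sigma$ not in $Y_{j-1}$. By cellular approximation, $z^*u$ is trivial on $Y_j$. Starting from $-x$ if the sign requires it, we obtain the proposition.
\end{proof}

\begin{remark}
The embedding $\Phi z$ restricts to a possibly knotted disc $\sigma\to D_\sigma$ over each simplex. For $m=3$ only the top simplices are knotted, so the construction is a connected sum with $3$-knots, as in \cite{DP}.
\end{remark}

\section{Conditions for smoothing by a small homotopy}\label{sec:proofs}

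\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:necessary}. Suppose that $\eta(f)=0$, and fix a metric on $N$ and a number $\varepsilon>0$. Precompose $F$ with a smooth radial shrinking of $E$, which does not change $\kappa(F)$, and take the triangulation to be fine. In this way we arrange that every $F(E_\sigma)$ has diameter less than $\varepsilon/2$.

By \eqref{eq:exact} and Lemma~\ref{lem:skeleton}, we have $\kappa(F)=\delta(x_2)$ with $x_2$ trivial on $Y_2$. Put $F_2:=F$. Suppose, for some $3\leq j\leq m$, that $\kappa(F_{j-1})=\delta(x_{j-1})$ with $x_{j-1}$ trivial on $Y_{j-1}$. Proposition~\ref{prop:geometry} gives a block embedding $\Phi_j$ with
\[\kappa(\Phi_j)=\delta(-x_{j-1}+x_j),\]
where $x_j$ is trivial on $Y_j$. By \eqref{eq:chain}, the embedding $F_j:=F_{j-1}\Phi_j$ has $\kappa(F_j)=\delta(x_j)$. Since $Y_m=Y$, we end with $\kappa(F_m)=0$.

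The composite $\Phi_3\cdots\Phi_m$ is a block embedding. So $F_mz$ is homotopic to $f$ rel.\ boundary, by a homotopy that keeps each simplex $\sigma$ inside $F(E_\sigma)$. Its tracks have diameter less than $\varepsilon/2$. By Theorem~\ref{thm:KS}, a further isotopy rel.\ boundary, of size less than $\varepsilon/2$, takes $F_mz$ to a smooth embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
We show that a class $\kappa\in[Y,\partial Y;\TOP/\OO]$ lies in the image of $\delta$ if and only if its primary class has an integral lift. The result then follows from Theorem~\ref{thm:main} and \eqref{eq:exact}.

Let $B$ be the $2$-connected cover of $\Omega(\G/\TOP)$. The groups $\pi_iB$ are $\Z,0,\Z/2,0$ for $i=3,4,5,6$. The map $\pi_3B\to\pi_3(\TOP/\OO)=\Z/2$ is onto, because $\pi_3(\G/\OO)=0$. So if $x$ is a map to $B$, then the primary class of $\delta(x)$ is the reduction of the integral primary class of $x$. With Lemma~\ref{lem:skeleton}, this proves necessity.

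Conversely, the first $k$-invariant of $B$ vanishes, since $\G/\TOP$ is $2$-locally a product of Eilenberg--Mac Lane spaces~\cite{MM}. As $m\leq7$, every class in $H^3(Y,\partial Y;\Z)$ is therefore the primary class of a map $x$ to $B$. Choose $x$ so that $\kappa-\delta(x)$ has zero primary class. We have $\pi_i(\TOP/\OO)=0$ for $i=4,5,6$, so this difference is trivial on $Y_6$. Its image in $[Y,\partial Y;\G/\OO]$ then vanishes, because $\pi_7(\G/\OO)=0$. Thus $\kappa$ is in the image of $\delta$.

The last assertion follows from the Bockstein sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
Attach product collars to a topological concordance, so that it is smooth near its ends. The torsion subgroup of
\[H^4(\Sigma\times I,\Sigma\times\partial I;\Z)\cong H^3(\Sigma;\Z)\]
is isomorphic to that of $H_2(\Sigma;\Z)$. So Corollary~\ref{cor:low} applies with $Y=\Sigma\times I$.
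\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $\kappa\in[Y,\partial Y;\TOP/\OO]$. By the classification of smooth structures~\cite[Essay~IV]{KS77}, there is a smoothing $N$ of $Y\times S^2$, standard near the boundary, whose difference class is the pullback of $\kappa$. The inclusion $f$ of $Y\times\{*\}$ is locally flat and has $\kappa(f)=\kappa$. Hence every class occurs, and the first assertion follows from Theorem~\ref{thm:main}.

Let $a$ generate $H^1(\RP^4;\Z/2)$. The map $\TOP/\OO\to K(\Z/2,3)$ is $7$-connected, so $a^3$ is the primary class of a map $\RP^4\to\TOP/\OO$. It has no integral lift, since $\mathrm{Sq}^1a^3=a^4\neq0$. By the proof of Corollary~\ref{cor:low}, this map has nonzero image in $[\RP^4,\G/\OO]$. The same is true of its pullback to $\RP^4\times S^{m-4}$, which retracts to $\RP^4$.
\end{proof}

\end{document}
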